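\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cpk}{\mathbb{CP}^2}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}

\begin{document}

\title{A Short Proof of Non-isotopy for Symplectic Tori in Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etg\"u and Park that the multiple
$q[F]$ of the fiber class of $E(n)$ contains infinitely many non-isotopic
symplectic tori. For $q\geq3$ the proof uses only the fundamental group. For
$q=2$ and $n\geq2$ it uses the finiteness of the set of symplectic canonical
classes of a $4$-manifold with $b_2^+>1$. We show that the one remaining case
of the original statement, $(n,q)=(1,2)$, is false.
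\end{abstract}

\maketitle

\section{Introduction}

Homologous smooth curves in a simply connected K\"ahler surface are isotopic.
Fintushel and Stern \cite{fs:surfaces} discovered that symplectic surfaces
behave differently. By braiding a regular fiber $F$ of the elliptic surface
$E(n)$, they obtained infinitely many isotopy classes of symplectic tori in
the class $q[F]$ for every even $q\geq4$. Etg\"u and Park
\cite[Theorem~1]{ep} stated the same conclusion for all $n\geq1$ and
$q\geq2$. The purpose of this paper is to give a simpler proof. Throughout,
isotopy means smooth isotopy, and $E(n)$ carries a fixed K\"ahler form unless
we say otherwise.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $q\geq2$, with $(n,q)\neq(1,2)$. Then the class
$q[F]\in H_2(E(n);\zz)$ is represented by infinitely many pairwise
non-isotopic symplectic tori. If $q\geq3$, the tori can be chosen so that
their complements have pairwise non-isomorphic fundamental groups.
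\end{theorem}

The pair $(1,2)$ is included in the statement in \cite{ep}. We exclude it
because the conclusion fails there, so Theorem~\ref{thm:main} covers every
case in which that statement is true.

\begin{theorem}\label{thm:exception}
For any fixed symplectic form on $E(1)$, the symplectic tori representing
$2[F]$ fall into finitely many isotopy classes.
\end{theorem}

The proof in \cite{ep} identifies fiber sums along the tori with link surgery
manifolds. It then computes their Seiberg-Witten invariants from gluing
formulas and two-variable Alexander polynomials, and compares the basic
classes. Vidussi \cite{vidussi} treated $n\geq3$ by related methods. Fintushel
and Stern \cite[\S4]{fs:tori} later gave a streamlined proof for $b_2^+>1$,
which rests on the same gluing formulas and takes its Alexander polynomials
from \cite{ep}. Their other argument \cite[\S3]{fs:tori}, for even $q\geq6$,
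also uses the link surgery formula.

We need no link surgery, gluing formula or Alexander polynomial. For $q\geq3$
there is no gauge theory at all: we choose braids for which the group of the
complement satisfies a Baumslag--Solitar relation, and read off the order of a
finite metabelian quotient. For $q=2$ we write down a symplectic form on the
double branched cover whose canonical class is highly divisible, and quote
Taubes's nonvanishing theorem.

Several ideas are borrowed. The braided tori and the use of double branched
covers come from \cite{fs:surfaces}, and our tori for $q=2$ are those of
\cite{ep}. Smith \cite{smith:surfaces} distinguished braided surfaces by
elementary topology in manifolds that are not simply connected. Fundamental
groups were used for Lagrangian tori in \cite{auckly,emp}, for surfaces of
higher genus in \cite{ppv}, and for symplectic tori in knot surgery manifolds
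in \cite{ep:note}. Perturbing a symplectic form to give a Lagrangian torus
nonzero area is due to Gompf \cite{gompf}. Changing the canonical class of a
fiber sum by reversing signs is a device of McMullen and Taubes \cite{mt} and
of Smith \cite{smith:forms}.

Section~\ref{sec:braid} constructs the tori. Sections~\ref{sec:group}
and~\ref{sec:canonical} prove Theorem~\ref{thm:main} for $q\geq3$ and for
$q=2$, respectively. Section~\ref{sec:exception}, which is not used elsewhere,
deduces Theorem~\ref{thm:exception} from a theorem of Shevchishin. In
Section~\ref{sec:general} we extend the case $q\geq3$ to other $4$-manifolds
(Theorem~\ref{thm:general}).

\section{Braid Construction}\label{sec:braid}

Scale the form $\omega$ so that $F$ has area $1$. By the symplectic
neighborhood theorem, $F$ has a small closed neighborhood $\nu F=T^2\times D$,
where $D=\{|z|\leq r_0\}\subset\cc$, on which
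\[
\omega=ds\wedge dt+\tfrac i2\,dz\wedge d\bar z,\qquad s,t\in\rr/\zz .
\]
Any normal framing of $F$ can be realized in this way, and we take the one
given by the elliptic fibration. Let $Z$ be the closure of
$E(n)\setminus\nu F$. It is simply connected, because $E(n)$ is simply
connected and a meridian of $F$ bounds a disk in a section.

Let $\beta$ be a braid on $q$ strands whose permutation is a $q$-cycle. Its
closure $\hat\beta$ is a knot in the solid torus with coordinates $(t,z)$, and
we put $T_\beta=S^1\times\hat\beta\subset\nu F$. The braid acts on the
fundamental group of the $q$-punctured disk, which is free on meridians
$x_1,\dots,x_q$. It fixes the boundary word $P=x_1\cdots x_q$, so it also acts
on
\[
\Pi=\langle x_1,\dots,x_q\mid x_1\cdots x_q=1\rangle .
\]

\begin{lemma}\label{lem:torus}
The torus $T_\beta$ is symplectic and represents $q[F]$. The group
$\pi_1(E(n)\setminus T_\beta)$ is the quotient of\/ $\Pi$ by the relations
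$\beta(x_i)=x_i$.
\end{lemma}

\begin{proof}
Locally $T_\beta$ is a graph $z=z(t)$, so $\omega$ restricts to $ds\wedge dt$.
The projection $T_\beta\to F$ has degree $q$, which gives the homology class.

The space $\nu F\setminus T_\beta$ is the product of a circle with the mapping
torus of $\beta$ on the punctured disk. Its group is generated by the $x_i$
and the $s$- and $t$-circles $a,b\subset\partial Z$, with the relations that
$a$ is central and $bx_ib^{-1}=\beta(x_i)$. By van Kampen's theorem, attaching
$Z$ kills $a$, $b$ and $P$ and does nothing else.
\end{proof}

Suppose that $q\geq3$. Let $\delta$ be the rotation of the $q$ strands by one
step, and let $\tau$ be a full twist on the last $q-1$ strands. We choose their
directions so that, with $Q=x_2\cdots x_q$,
\begin{align*}
\delta(x_i)&=x_{i+1}\quad(i<q), & \delta(x_q)&=P^{-1}x_1P,\\
\tau(x_i)&=Q^{-1}x_iQ\quad(i>1), & \tau(x_1)&=x_1 .
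\end{align*}
(Both automorphisms fix $P$ and permute the conjugacy classes of the $x_i$,
which is Artin's criterion for coming from a braid
\cite[Theorem~1.9]{birman}.) We multiply braids by composing these
automorphisms. For $m\geq2$ set
\[
\beta_m=(\delta\tau\delta^{-1}\tau^{-1})^m\,\tau\,\delta^{-1},
\qquad T_{m,q}=T_{\beta_m}.
\]
Since $\tau$ is a pure braid, the permutation of $\beta_m$ is a $q$-cycle.

In $\Pi$ we have $P=1$ and $Q=x_1^{-1}$. Thus $\delta$ permutes the $x_i$
cyclically, $\tau$ is the conjugation $g\mapsto x_1gx_1^{-1}$, and
$\delta\tau\delta^{-1}$ is conjugation by $x_2$. So $\beta_m$ sends $x_{i+1}$
to $ux_iu^{-1}$, where $u=(x_2x_1^{-1})^mx_1$ and indices are read modulo $q$.
By Lemma~\ref{lem:torus}, the complement of $T_{m,q}$ has fundamental group
\begin{equation}\label{eq:G}
G_m=\langle\, x_i\ (i\in\zz/q)\mid x_1\cdots x_q=1,\ \
x_{i+1}=ux_iu^{-1}\,\rangle,\qquad u=(x_2x_1^{-1})^mx_1 .
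\end{equation}

For $q=2$ we use the two-strand braids with an odd number $k>0$ of crossings.
The corresponding tori are
\[
S_k=\{(s,t,z)\mid z^2=\varepsilon^2e^{2\pi ikt}\}\subset\nu F,
\]
where $\varepsilon>0$ is small.

\section{Fundamental Groups}\label{sec:group}

In this section $q\geq3$, and primes denote commutator subgroups.

\begin{lemma}\label{lem:order}
The group $G_m'/G_m''$ is finite, and its order tends to infinity with $m$.
\end{lemma}

\begin{proof}
Put $x=x_1$ and $y=x_2x_1^{-1}$, so that $u=y^mx$. By \eqref{eq:G}, the
elements $x$ and $y$ generate $G_m$, and $G_m/G_m'\cong\zz/q$ is generated by
$x$. The relation $x_2=ux_1u^{-1}$ reads $yx=y^mxy^{-m}$, that is,
\begin{equation}\label{eq:BS}
xy^mx^{-1}=y^{m-1}.
\end{equation}
The subgroup $G_m'$ is the normal closure of $y$. Hence $G_m'/G_m''$ is
generated by the classes $y_j$ of $x^jyx^{-j}$, which depend only on $j$ modulo
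$q$. In additive notation \eqref{eq:BS} gives $my_{j+1}=(m-1)y_j$. Applying
this $q$ times, we get $m^qy_j=(m-1)^qy_j$. So $G_m'/G_m''$ is finite.

For the lower bound, let $\zeta=e^{2\pi i/q}$ and consider the ring
$\Lambda=\zz[\zeta]/(m\zeta-m+1)$. Its order is the product of the numbers
$|m(\zeta'-1)+1|$ over the primitive $q$th roots of unity $\zeta'$, and this
tends to infinity with $m$. Define affine bijections of $\Lambda$ by
\[
\bar x(v)=\zeta v,\qquad \bar y(v)=v+1,\qquad \bar u=\bar y^m\bar x,\qquad
\bar x_i=\bar u^{\,i-1}\bar x\,\bar u^{\,1-i}.
\]
Since $m\zeta=m-1$ in $\Lambda$, the pair $\bar x,\bar y$ satisfies
\eqref{eq:BS}. Therefore $\bar x_2=\bar y\bar x$ and
$\bar u=(\bar x_2\bar x_1^{-1})^m\bar x_1$. The linear parts of $\bar u$ and
$\bar x\bar u$ are $\zeta$ and $\zeta^2$. Because $q\geq3$, we have
$\sum_{j=0}^{q-1}\zeta^j=\sum_{j=0}^{q-1}\zeta^{2j}=0$, and so
$\bar u^q=(\bar x\bar u)^q=1$. It follows that $\bar x_i$ depends only on $i$
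modulo $q$, and that
\[
\bar x_1\cdots\bar x_q=(\bar x\bar u)^q\,\bar u^{-q}=1 .
\]
Thus $x_i\mapsto\bar x_i$ defines a homomorphism on $G_m$. It maps $G_m'$ into
the group of translations, and it sends $x^jyx^{-j}$ to the translation by
$\zeta^j$. Hence $G_m'/G_m''$ surjects onto the additive group of $\Lambda$.
\end{proof}

So infinitely many of the groups $G_m$ are pairwise non-isomorphic. This proves
Theorem~\ref{thm:main} for $q\geq3$ and all $n\geq1$.

\begin{remark}
In \cite[\S5]{fs:surfaces} the groups of the braided tori considered there are
said to be cyclic, on the ground that the monodromy permutes the meridians
transitively. A general braid permutes only their conjugacy classes, and it is
the conjugating word $u$ that we have exploited.
\end{remark}

\section{Canonical Classes}\label{sec:canonical}

When $q=2$ the group $\Pi$ is cyclic, so we need another invariant. Let
$n\geq2$. The first homology of $E(n)\setminus S_k$ is generated by a meridian,
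so there is at most one double cover $Y_k$ of $E(n)$ branched along $S_k$. Its
oriented diffeomorphism type is an isotopy invariant of $S_k$. Our only input
from gauge theory is the following.

\begin{theorem}[Taubes \cite{taubes}, Witten \cite{witten}]\label{thm:taubes}
On a closed oriented $4$-manifold with $b_2^+>1$, the canonical classes of all
symplectic forms inducing the orientation form a finite set.
\end{theorem}

Indeed, each of them is a Seiberg-Witten basic class, and there are finitely
many basic classes.

Write $z=re^{2\pi i\theta}$ and $\rho=\pi(r^2-r_0^2)$. Then $(s,t,\theta)$ are
coordinates on $\partial Z=\{\rho=0\}=T^3$, and near $\partial Z$ we have
$\omega=ds\wedge dt+d\rho\wedge d\theta$.

\begin{lemma}\label{lem:cover}
The manifold $Y_k$ is the union of two copies of $Z$, glued along their
boundaries by $\phi(s,t,\theta)=(s,t,kt-\theta)$. Moreover $b_2^+(Y_k)>1$.
\end{lemma}

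\begin{proof}
The map $T^2\times\cc^*\to T^2\times\cc$ given by
\[
(s,t,v)\longmapsto\bigl(s,\,t,\,\tfrac\varepsilon2(v+e^{2\pi ikt}/v)\bigr)
\]
is a double cover branched along $S_k$. The preimage of $\nu F$ is
$T^3\times[0,1]$, where the angles on $T^3$ are $s$, $t$ and $\arg v$. At one
end $v$ is large, and $\arg z$ is $C^1$-close to $\arg v$. At the other end $v$
is small, and $\arg z$ is $C^1$-close to $2\pi kt-\arg v$. We obtain $Y_k$ by
attaching a copy of $Z$ at each end, and the resulting gluing map is isotopic
to $\phi$. Finally, every class in $[F]^\perp\subset H_2(E(n))$ is represented
in $Z$, so $b_2^+(Y_k)\geq2n-2\geq2$.
\end{proof}

Call a symplectic form on $Z$ \emph{flat} if it has constant coefficients in
the coordinates $(s,t,\theta,\rho)$ near $\partial Z$. There, a constant
compatible complex structure and a constant $(2,0)$-form trivialize its
canonical bundle, uniquely up to homotopy. So a flat form has a relative
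canonical class in $H^2(Z,\partial Z)\cong H_2(Z)$. This class is constant
along paths of flat forms. It changes sign when the form does, since the
canonical bundle is then conjugated. Let $F'\subset\partial Z$ be the torus
$\{\theta=0\}$.

\begin{lemma}\label{lem:relative}
The relative canonical class of $\omega$ is $(n-1)[F']$.
\end{lemma}

\begin{proof}
The constant trivialization is $(ds+i\,dt)\wedge dz/z$. The canonical bundle of
$E(n)$ is $\mathcal O((n-2)F)$, so there is a meromorphic $2$-form $\Theta$
with divisor $F_1+\dots+F_{n-1}-F$, where the $F_j$ are regular fibers inside
$Z$. Let $w$ be a coordinate on the base vanishing at $F$. The polar part of
$\Theta$ is $\alpha\wedge dw/w$, with $\alpha$ a nonzero holomorphic $1$-form
on $F$. Being translation invariant, $\alpha$ is homotopic to $ds+i\,dt$ as a
trivialization of $T^*F$. By our choice of framing, $w$ and $z$ are homotopic
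as maps $\partial Z\to\cc^*$, and $[F_j]=[F']$ in $H_2(Z)$. Thus $\Theta$ gives
the constant trivialization on $\partial Z$, and its zero set in $Z$ represents
$(n-1)[F']$.
\end{proof}

\begin{lemma}\label{lem:form}
For all large odd $k$, the manifold $Y_k$ has a symplectic form, inducing its
orientation, whose canonical class is non-torsion and divisible by $k$.
\end{lemma}

\begin{proof}
Since $H^3(Z,\partial Z)\cong H_1(Z)=0$, there is a closed $2$-form $\eta$ on
$Z$ that equals $ds\wedge d\theta$ near $\partial Z$. For large $k$ the forms
$\omega-\lambda\eta$, $0\leq\lambda\leq2/k$, are symplectic and flat. Put
$\omega_k=\omega-\frac2k\eta$. Near $\partial Z$,
\[
\omega_k=ds\wedge\gamma+d\rho\wedge d\theta,\qquad
\gamma=dt-\tfrac2k\,d\theta .
\]
Glue the collars of the two copies of $Z$ by the following extension of $\phi$:
\[
\Phi(s,t,\theta,\rho)=(s-k\rho,\ t,\ kt-\theta,\ -\rho).
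\]
We have $\Phi^*\gamma=-\gamma$, and hence
\[
\Phi^*\omega_k=-(ds-k\,d\rho)\wedge\gamma-d\rho\wedge(k\,dt-d\theta)
=-\omega_k .
\]
So $\omega_k$ on the first copy and $-\omega_k$ on the second fit together to
give a symplectic form $\Omega$ on $Y_k$.

As $\Phi$ is affine, it matches the constant trivializations. The canonical
class of $\Omega$ is therefore the sum of the two relative classes. Let
$R=\{t=0\}\subset\partial Z$, oriented by $(s,\theta)$. The torus
$\phi(F')=\{\theta=kt\}$ represents $[F']+k[R]$, so Lemma~\ref{lem:relative}
shows that the canonical class is Poincar\'e dual to
\[
(n-1)[F']-(n-1)[\phi(F')]=-(n-1)k\,[R].
\]
This class is not torsion, because $n\geq2$ and $\int_R\Omega=-2/k\neq0$.
\end{proof}

\begin{corollary}
For $n\geq2$, each isotopy class contains only finitely many of the tori $S_k$.
\end{corollary}

\begin{proof}
Otherwise a single manifold with $b_2^+>1$ would have non-torsion canonical
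classes divisible by arbitrarily large integers. There would be infinitely many
such classes, contrary to Theorem~\ref{thm:taubes}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Class $2[F]$ in $E(1)$}\label{sec:exception}

For $(n,q)=(1,2)$, the argument of \cite[Corollary~8]{ep} compares fiber sums
with $E(r)$, $r\geq2$, along the tori $S_k$. These sums depend on a framing of
the torus, which an isotopy need not preserve. In fact no diffeomorphism
invariant of the pair $(E(1),S_k)$ can detect $k$. The twist
$(s,t,z)\mapsto(s,t,e^{2\pi it}z)$ of $\nu F$ takes $S_k$ to $S_{k+2}$, and for
$n=1$ every orientation-preserving diffeomorphism of $\partial Z$ extends over
$Z$ \cite[\S8.3]{gs}.

To rule out all other families as well, we reduce to plane curves. A
\emph{nodal symplectic surface} is a symplectically immersed closed connected
surface whose only multiple points are positive transverse double points. Its
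genus is that of the domain.

\begin{theorem}[Shevchishin {\cite[\S2]{shev}}]\label{thm:shev}
Two nodal symplectic surfaces in $\cpk$ of genus one and of the same degree are
isotopic through nodal symplectic surfaces.
\end{theorem}

This is a special case of Shevchishin's result for low genus. The restriction
on the genus is removed in the recent preprint \cite[Theorem~7.1]{lls}.

\begin{proof}[Proof of Theorem~\ref{thm:exception}]
With any symplectic form, $E(1)$ is a symplectic blow-up of $\cpk$ along nine
disjoint balls $B_1,\dots,B_9$ \cite{ll,mcduff}. Fix such a description, with
exceptional spheres $E_1,\dots,E_9$ and canonical class $K=-3H+\sum[E_i]$. Let
$T$ be a symplectic torus representing $2[F]$. Adjunction gives $K\cdot[F]=0$.
The classes $K$ and $[F]$ are primitive of square zero and $b_2^+=1$, so
$[T]=\pm2K$.

We first put $T$ in standard position with respect to the $E_i$. Choose a tame
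almost complex structure $J$ that makes $T$ holomorphic and is generic outside
a tubular neighborhood of $T$. That neighborhood is aspherical, so it contains
no nonconstant $J$-sphere, and $J$ is generic as far as spheres are concerned.
By \cite[Lemma~3.1]{mcduff}, the classes $[E_i]$ are represented by disjoint
embedded $J$-spheres, and a generic path of almost complex structures moves
these to the $E_i$ through disjoint symplectic spheres. Extend this motion to a
Hamiltonian isotopy and apply it to $T$. Positivity of intersections shows that
$[T]=-2K$ and that, after a perturbation, $T$ meets each $E_i$ positively and
transversely in two points. By a further isotopy through symplectic tori, we
move these points to prescribed positions and make the intersections orthogonal
\cite[Lemma~2.3]{gompf}. We may then assume that near $E_i$ the torus is the
proper transform of $\{z_1z_2=0\}\subset B_i$. Blowing down, we obtain a nodal
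symplectic surface $\bar T\subset\cpk$ of degree six and genus one. It equals
$\{z_1z_2=0\}$ in a neighborhood of each $B_i$ and has no other nodes.

Now let $T_1,T_2,\dots$ be an infinite sequence of tori in this position. It
suffices to show that two of them are isotopic. By Theorem~\ref{thm:shev} and
isotopy extension, there are diffeomorphisms $f_j$ of $\cpk$, isotopic to the
identity, with $f_j(\bar T_j)=\bar T_1$ as oriented surfaces. Each $f_j$
permutes the $18$ branches at the nine nodes. Choose $j\neq l$ giving the same
permutation. Then $f=f_l^{-1}f_j$ takes $\bar T_j$ to $\bar T_l$ and preserves
each node and each oriented branch.

Let $B$ be the union of nine slightly enlarged balls in which both surfaces are
still $\{z_1z_2=0\}$. By rescaling, we can deform $f|_B$ to its derivatives at
the centers, which lie in the connected group
$GL_2^+(\rr)\times GL_2^+(\rr)$. Hence, after composing $f$ with an ambient
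isotopy that preserves $\bar T_l$, we may assume that $f|_B$ is the identity.

An isotopy from the identity to $f$ now restricts to a loop of embeddings
$B\to\cpk$. The space of these embeddings is homotopy equivalent to the space
of nine distinct ordered framed points. Without the frames this space is simply
connected. So its fundamental group is generated by the rotations
$(z_1,z_2)\mapsto(e^{i\vartheta}z_1,z_2)$, $0\leq\vartheta\leq2\pi$, of the
individual balls. These rotations extend to ambient isotopies that preserve
$\bar T_l$. Composing with them, we can make our loop null-homotopic while
keeping $f|_B=\mathrm{id}$ and $f(\bar T_j)=\bar T_l$. By the parametrized
isotopy extension theorem, $f$ is then isotopic to the identity relative to
$B$. Such an isotopy passes to the blow-up $E(1)$, where it carries $T_j$ to
$T_l$.
\end{proof}

\section{Generalization to Other 4-Manifolds}\label{sec:general}

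The tori $T_{m,q}$ can be placed in a neighborhood of any symplectic torus of
square zero. The next theorem contains \cite[Theorem~12]{ep}, which assumes in
addition that $b_2^+(X)>1$ and that $[F]$ is primitive.

\begin{theorem}\label{thm:general}
Let $F$ be a symplectic torus of self-intersection zero in a closed connected
symplectic $4$-manifold $X$, and suppose that $H^1(X\setminus\nu F;\zz)=0$. For
every $q\geq3$, the class $q[F]$ is represented by infinitely many symplectic
tori whose complements have pairwise non-isomorphic fundamental groups.
\end{theorem}

\begin{proof}
Let $\Gamma_m=\pi_1(X\setminus T_{m,q})$, and let $A\subset\Gamma_m$ be the
image of $\pi_1(X\setminus\nu F)$. By hypothesis $A$ has finite abelianization.
The proof of Lemma~\ref{lem:torus} shows that the quotient of $\Gamma_m$ by the
normal closure of $A$ is $G_m$. Let $N_m\subset\Gamma_m$ be the preimage of
$G_m'$, a subgroup of index $q$. The kernel of $N_m\to G_m'$ is normally
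generated in $N_m$ by $q$ conjugates of $A$. Hence $N_m/N_m'$ maps onto
$G_m'/G_m''$ with finite kernel. By Lemma~\ref{lem:order}, $N_m/N_m'$ is finite
and its order tends to infinity with $m$. A finitely generated group has only
finitely many subgroups of index $q$, so no group is isomorphic to $\Gamma_m$
for infinitely many $m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{auckly} D. Auckly, \emph{Topologically knotted Lagrangians in simply
connected four-manifolds}, Proc. Amer. Math. Soc. \textbf{133} (2005),
885--889.

\bibitem{birman} J. S. Birman, \emph{Braids, Links, and Mapping Class Groups},
Ann. of Math. Studies 82, Princeton Univ. Press, 1974.

\bibitem{emp} T. Etg\"u, D. McKinnon and B. D. Park, \emph{Lagrangian tori in
homotopy elliptic surfaces}, Trans. Amer. Math. Soc. \textbf{357} (2005),
3757--3774.

\bibitem{ep} T. Etg\"u and B. D. Park, \emph{Non-isotopic symplectic tori in
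the same homology class}, Trans. Amer. Math. Soc. \textbf{356} (2004).
Statements and numbering refer to arXiv:math/0212356.

\bibitem{ep:note} T. Etg\"u and B. D. Park, \emph{A note on fundamental groups
of symplectic torus complements in $4$-manifolds}, J. Knot Theory Ramifications
\textbf{17} (2008).

\bibitem{fs:surfaces} R. Fintushel and R. J. Stern, \emph{Symplectic surfaces
in a fixed homology class}, J. Differential Geom. \textbf{52} (1999), 203--222.

\bibitem{fs:tori} R. Fintushel and R. J. Stern, \emph{Tori in symplectic
$4$-manifolds}, Geom. Topol. Monogr. \textbf{7} (2004), 311--333.

\bibitem{gompf} R. E. Gompf, \emph{A new construction of symplectic manifolds},
Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{gs} R. E. Gompf and A. I. Stipsicz, \emph{$4$-Manifolds and Kirby
Calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{lls} J. Li, Y. Li and H.-Y. Sun, \emph{Symplectic isotopy of nodal
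plane curves and fillings of transverse links}, arXiv:2612.45384.

\bibitem{ll} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical
class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$},
J. Differential Geom. \textbf{58} (2001), 331--370.

\bibitem{mcduff} D. McDuff, \emph{The structure of rational and ruled
symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{mt} C. T. McMullen and C. H. Taubes, \emph{$4$-manifolds with
inequivalent symplectic forms and $3$-manifolds with inequivalent fibrations},
Math. Res. Lett. \textbf{6} (1999), 681--696.

\bibitem{ppv} B. D. Park, M. Poddar and S. Vidussi, \emph{Homologous
non-isotopic symplectic surfaces of higher genus}, arXiv:math/0601748.

\bibitem{shev} V. Shevchishin, \emph{On the local Severi problem}, Int. Math.
Res. Not. (2004), 211--237; arXiv:math/0207048.

\bibitem{smith:forms} I. Smith, \emph{On moduli spaces of symplectic forms},
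Math. Res. Lett. \textbf{7} (2000), 779--788.

\bibitem{smith:surfaces} I. Smith, \emph{Symplectic submanifolds from surface
fibrations}, Pacific J. Math. \textbf{198} (2001), 197--205.

\bibitem{taubes} C. H. Taubes, \emph{The Seiberg-Witten invariants and
symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{vidussi} S. Vidussi, \emph{Nonisotopic symplectic tori in the fiber
class of elliptic surfaces}, arXiv:math/0402001.

\bibitem{witten} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res.
Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
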